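\documentclass[pre,preprint,amsmath,amssymb]{revtex4}

\newtheorem{Postulate}{Postulate}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Completeness of the state variables of solids: \\
When time-averaged positions determine the energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The internal energy of a glass is not fixed by temperature and volume. Shirai has proposed that the missing state variables of any solid are the time-averaged positions of its atoms. His argument shows that a set of constraints fixes both the positions and the energy. It does not show that the positions fix the energy, and a simple example shows that this can fail. We prove that it becomes true when arbitrarily weak generic static forces act on the solid.
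The theorem covers exponentially many constrained equilibrium states of a classical solid with short-range interactions and normal fluctuations. No harmonic approximation is made. Outside an exponentially small set of forces, the positions at a resolution independent of the system size determine the densities of all local observables to any prescribed accuracy, whatever the history of the sample.
For polynomial interactions with summable correlations, the leading error in the energy per atom at resolution $\delta$ is of order $s/\ln(1/\delta)$, where $s$ is the configurational entropy per coordinate. This order is optimal. When each atom has its own constraint, the entropy is determined as well. Finally, a complete description needs only an arbitrarily small positive number of variables per atom, but in general this number cannot tend to zero.
\end{abstract}

\maketitle

\section{Introduction}

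Two samples of a glass at the same temperature $T$ and volume $V$ can have different energies. A thermodynamic description therefore needs further variables. The fictive temperature \cite{Tool} is the best-known candidate, but one additional parameter has long been known to be insufficient \cite{Ritland}. The problem is to find a set of variables to which nothing needs to be added.

Shirai \cite{Shirai24,Shirai18} gave a general answer. He regards each structure of a solid as an equilibrium state during its lifetime, and identifies the state variables with the time-averaged positions of the $N$ atoms:
\begin{equation}
U=U(T,\{\bar{\bf R}_j\}).
\label{eq:claim}
\end{equation}
He has since applied this relation to order parameters and to entropy \cite{Shirai23,Shirai26}. The derivation rests on the uniqueness of equilibrium under given constraints. Uniqueness assigns one energy and one set of positions to each structure. To obtain Eq.~(\ref{eq:claim}), one must also exclude two structures with the same positions and different energies. The first law does not exclude them: their existence would only mean that a variable is missing. Nor does the Born--Oppenheimer energy function, since the average of an anharmonic potential involves higher moments of the displacements.

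There is a second difficulty. Positions are known only to a finite resolution, while the number of structures grows exponentially with $N$ \cite{Stillinger}. Equation (\ref{eq:claim}) is useful only if the resolution it requires stays finite as $N\to\infty$.

The closest rigorous results concern a different situation. The Hohenberg--Kohn--Mermin theorem \cite{HK,Mermin} and its extensions \cite{Garrigue} recover an equilibrium state from its one-body density. Rouz\'e and Stilck Fran\c{c}a \cite{Rouze} obtained stable recovery of local observables of large Gibbs states from the averages of the terms of the Hamiltonian. These works compare states with different potentials and the same accessible configurations. For a glass, the potential is the same and the accessible configurations differ. Metastable states are labeled by local averages in mean-field spin glasses \cite{TAP}, but we know of no general theorem justifying this for short-range solids.

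The purpose of this paper is to supply such a theorem and to find its accuracy. Section \ref{sec:def} states the assumptions. Section \ref{sec:examples} gives three examples that limit what can be true; the first disproves the unrestricted form of Eq.~(\ref{eq:claim}). Section \ref{sec:main} proves completeness under generic weak forces (Theorem \ref{th:complete}) and an error bound that matches the third example (Theorem \ref{th:rate}). It closes with the consequences for entropy and for the number of state variables.

\section{Assumptions and definitions}
\label{sec:def}

\subsection{Fundamental Postulates}

We describe the solid by $n$ local coordinates $y={\sf A}({\bf R}-{\bf R}^0)$. Here ${\bf R}^0$ is a reference configuration, $n$ is proportional to $N$, and the norm of the linear map ${\sf A}$ is bounded independently of $N$. The $y_i$ may be components of atomic displacements or of bond vectors. A root-mean-square resolution in $\{\bar{\bf R}_j\}$ thus gives a proportional resolution in the averages $\bar y$. The volume is fixed, and $\|\cdot\|$ denotes the Euclidean norm.

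\begin{Postulate}{\rm (Local energy)}
The coordinates satisfy $|y_i|\le1$. There are clusters $X_i\subset\{1,\dots,n\}$, with $i\in X_i$ and $|X_i|\le z$, such that each index lies in at most $z$ clusters. On the accessible configurations the potential energy is
\begin{equation}
\Phi(y)=\sum_{i=1}^n\phi_i(y_{X_i}),
\end{equation}
where each $\phi_i$ is a test function, meaning a function on $[-1,1]^{X_i}$ whose absolute value and Lipschitz constant are at most $1$.
\label{ps:local}
\end{Postulate}

\noindent
The values $1$ only fix the units. The postulate allows structures related by rearrangements of any fixed range, and it does not require small vibrations.

We allow static forces $f_i$ on the coordinates, with $|f_i|\le f_0\le1$. Write $\beta=1/k_{\rm B}T$, $h=\beta f$, and $\sigma=\beta f_0\in(0,1]$. Then $h$ lies in the cube $Q=[-\sigma,\sigma]^n$.

\begin{Postulate}{\rm (Constrained equilibrium)}
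There is a family ${\cal K}$ of at most $e^{sn}$ structures. Structure $K$ confines the atoms to a set $\Omega_K$ that does not depend on $h$. Time averages in $K$ equal the averages $\av{\cdot}_K$ generated by
\begin{equation}
Z_K(h)=\int_{\Omega_K}e^{-\beta\Phi+h\cdot y}\,d{\bf R}.
\end{equation}
For models with discrete sites, the integral is a sum.
\label{ps:eq}
\end{Postulate}

\noindent
This is the restricted ensemble \cite{Penrose,Palmer}, the statistical form of the constrained equilibrium of Ref.~\cite{Shirai24}. The sets $\Omega_K$ may have any shape. We put $\bar y_K=\av{y}_K$. The internal energy $U_K$ is $\av{\Phi-f\cdot y}_K$ plus a kinetic term common to all structures.

Let $I_k$ be the set of ordered tuples $b=(b_1,\dots,b_k)$ whose entries lie in one cluster, repetitions being allowed. Put $y^b=y_{b_1}\cdots y_{b_k}$. A given index occupies a given slot in at most $z^k$ tuples, so $|I_k|\le z^kn$.

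\begin{Postulate}{\rm (Normal fluctuations)}
For each $k$ there is a constant $\chi_k$, independent of $n$, such that
\begin{equation}
{\rm Var}_K\Big(\sum_{b\in I_k}c_by^b\Big)\le\chi_k\sum_{b\in I_k}c_b^2
\label{eq:normal}
\end{equation}
for all real coefficients $c_b$, all $K\in{\cal K}$, and all $h\in Q$.
\label{ps:normal}
\end{Postulate}

\noindent
In words, local observables have finite susceptibilities within a structure. This holds for independent atoms, and more generally when the covariances of local observables are uniformly summable.

It also holds for elastically stable solids, acoustic phonons included. Suppose that ${\sf A}$ is injective, that $\Omega_K$ is convex, and that on $\Omega_K$ the Hessian of $\beta\Phi$ with respect to ${\bf R}$ is at least $a{\sf A}^{\sf T}{\sf A}$, with $a>0$. For a density proportional to $e^{-W}$ on a convex set, with $W''>0$, the Brascamp--Lieb inequality \cite{BL} states that ${\rm Var}\,g\le\av{\nabla g\cdot(W'')^{-1}\nabla g}$. Here it gives ${\rm Var}_K\,g(y)\le a^{-1}\av{\|\nabla_yg\|^2}_K$, and hence $\chi_k=k^2z^k/a$.

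\subsection{Terminologies}

\paragraph{Generic forces.}
The symbol $\Prob$ denotes the uniform probability on $Q$. The amplitude $\sigma$ may be arbitrarily small, but it does not depend on $n$. One set of forces is drawn, and it acts on every structure. Random fields are a familiar means of removing degeneracies \cite{AW}; here they remove coincidences between averages.

\paragraph{Distances between states.}
We distinguish what the positions reveal from what all local measurements reveal.

\begin{Definition}{\rm (Positional and local distances)}
\begin{equation}
d(K,K')=\frac{\|\bar y_K-\bar y_{K'}\|}{\sqrt n},\qquad
\Delta(K,K')=\frac1n\sum_{i=1}^n\sup_\phi\big|\av{\phi(y_{X_i})}_K-\av{\phi(y_{X_i})}_{K'}\big|,
\end{equation}
where the supremum runs over test functions.
\end{Definition}

\noindent
By Postulate \ref{ps:local},
\begin{equation}
|U_K-U_{K'}|\le n(\Delta+d).
\label{eq:UD}
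\end{equation}
The positions are {\em complete} if small $d$ forces small $\Delta$, uniformly in $n$.

\paragraph{Cell model.}
The picture of one constraint per atom \cite{Shirai24} is a special case. Let $y$ consist of the displacements ${\bf u}_j$, so that $n=3N$, and let the three components of each ${\bf u}_j$ lie in the cluster of one of them. Fix finitely many disjoint compact cells of positive volume in $[-1,1]^3$. A structure assigns one cell to each ${\bf u}_j$.

\section{Hidden differences between structures}
\label{sec:examples}

\subsection{On-center and off-center atoms}
\label{sec:ex1}

An impurity can have more than one elastic configuration at a single site \cite{Sievers}. As an idealization, take the cell model with two connected cells separated by a high barrier: the ball $|{\bf u}|\le1/3$ and the shell $2/3\le|{\bf u}|\le1$. Let $\Phi=\sum_j|{\bf u}_j|^2/4$. The atoms are independent, and all three Postulates hold.

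Set $h=0$. By symmetry, all $2^N$ structures have exactly the same time-averaged positions. Yet moving every atom from the ball to the shell raises $U$ by at least $N(4/9-1/9)/4=N/12$, at every temperature. Thus Eq.~(\ref{eq:claim}) can fail by an extensive amount.

\subsection{Collective fluctuations}
\label{sec:ex2}

Generic forces alone do not cure this failure. Consider $N$ units with coordinates $(x_j,w_j)$. Take $\beta=4$ and
\begin{equation}
\beta\Phi=\sum_{j=1}^N(w_j^2-x_jw_j).
\label{eq:toy}
\end{equation}
Write $h_j$ for the reduced force on $w_j$. A structure freezes all $x_j$ at a common value $x$, chosen from a grid of spacing $N^{-2}$ in $[-1,1]$. It also either pins all $w_j$ at $0$ or lets them flip together between $+1$ and $-1$. There are only $O(N^2)$ structures.

For every $h$, some $x$ makes $a=\sum_j(h_j+x)$ satisfy $|a|\le1/N$. The flipping structure has $\av{w_j}=\tanh a$. The two structures with this $x$ therefore have $d\le1/N$, while their values of $\beta U$ differ by $N-a\tanh a$. Only Postulate \ref{ps:normal} is violated.

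\subsection{Fine tuning by history}
\label{sec:ex3}

Even with normal fluctuations, a history can select a structure that compensates the forces. Keep the energy (\ref{eq:toy}), but freeze the $x_j$ by the local rule
\begin{equation}
x_j=\tfrac12(\xi_j+x_{j+1}),\qquad \xi_j=\pm1,\qquad x_{N+1}=0 .
\end{equation}
Each $w_j$ is separately either pinned at $0$ or free to take the values $\pm1$. There are $4^N$ structures, and each has independent coordinates. Given $0<s\le\ln2$, take $N=\lfloor sn/\ln4\rfloor$ and fix the other $n-2N$ coordinates at zero. All three Postulates hold.

Let $0<\delta\le1/2$ and $\ell=\lceil\log_2(2/\delta)\rceil$, and suppose $N\ge\ell$. Take $\lfloor N/\ell\rfloor$ disjoint blocks of $\ell$ consecutive units. At the first unit $j$ of a block, the labels of that block contribute $\sum_{r=0}^{\ell-1}2^{-r-1}\xi_{j+r}$ to $x_j$. This can be any odd multiple of $2^{-\ell}$ in $(-1,1)$, and later labels contribute at most $2^{-\ell}$. We can therefore arrange that $a_j=h_j+x_j$ satisfies $|a_j|\le2^{1-\ell}\le\delta$ at the first unit of every block.

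With these labels, let $K$ pin all $w_j$, and let $K'$ release only the first $w_j$ of each block. Each release shifts one average by $\tanh a_j$ and raises $\beta U$ by $1-a_j\tanh a_j\ge3/4$. Hence, for {\em every} $h\in Q$, there is a pair with
\begin{equation}
d(K,K')\le\delta,\qquad \frac{|U_K-U_{K'}|}{n}\ge c\,\frac{s}{\ln(1/\delta)},
\label{eq:lower}
\end{equation}
where $c>0$ is a numerical constant.

\subsection{Summary of the examples}

Any general theorem on Eq.~(\ref{eq:claim}) is subject to three restrictions.
\begin{enumerate}
\item It must exclude exceptional forces.
\item It must limit the fluctuations within a structure.
\item Its error cannot be of smaller order than $s/\ln(1/\delta)$.
\end{enumerate}

\section{Completeness of the time-averaged positions}
\label{sec:main}

\subsection{Failure of the variational argument}

For one structure at two forces $h$ and $h'$, the symmetrized relative entropy of the two states equals $(h-h')\cdot(\bar y-\bar y')$. Equal averages then imply equal states, which is Mermin's argument. For disjoint structures the relative entropy is infinite, and the argument gives nothing.

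We use response instead. The derivatives of $\bar y_K$ with respect to $h$ are the cumulants of $y$. If two structures fluctuate differently, their averages respond differently and can agree only by accident. Since there are up to $e^{2sn}$ pairs, we must show that an accident has probability at most $e^{-\lambda n}$, with $\lambda$ as large as we wish. Bounds based on a large Jacobian are known for polynomial maps \cite{Bhaskara}. We need a version for Lipschitz maps whose constants do not depend on the dimension.

\subsection{Positions determine the local state}

\begin{Lemma}{\rm (Rarity of small values)}
Let $F=(F_b)$ be a continuously differentiable vector function on $Q$. Let $H$ be a vector made of a fixed selection of distinct Jacobian entries $\partial_jF_b$. Suppose that $F$ and $H$ are $L$-Lipschitz. For all $\epsilon,\lambda>0$ there is $\delta>0$, depending only on $\epsilon,\lambda,L,\sigma$, such that
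\begin{equation}
E=\{h\in Q:\ \|F\|\le\delta\sqrt n,\ \|H\|\ge\epsilon\sqrt n\}
\end{equation}
satisfies $\Prob(E)\le e^{-\lambda n}$ whenever $n\ge31L^2/\epsilon^2$.
\label{lem:one}
\end{Lemma}

\pf
We show that $E$ loses an exponential factor in volume at each scale. Let $Q'\subset Q$ be a cube of side $\rho\le\epsilon/(3L)$ containing a point $h^0\in E$. Let $\Ex$ denote the uniform average over $Q'$, and let $t_j$ be the coordinates measured from its center.

Integration by parts gives
\begin{equation}
\Ex[t_jF_b]=\frac{\rho^2}{12}\,\Ex[\omega_j\,\partial_jF_b],\qquad \omega_j=\frac32-\frac{6t_j^2}{\rho^2},
\end{equation}
where $0\le\omega_j\le3/2$ and $\Ex\,\omega_j=1$. The vector of the selected entries $\Ex[\omega_j\partial_jF_b]$ differs from $H(h^0)$ by at most $\frac32L\rho\sqrt n\le\frac12\epsilon\sqrt n$. The functions $\sqrt{12}\,t_j/\rho$ are orthonormal, so Bessel's inequality for each $F_b$ yields
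\begin{equation}
\Ex\|F\|^2\ge\frac{\rho^2}{12}\cdot\frac{\epsilon^2n}{4}.
\label{eq:bessel}
\end{equation}

An $L'$-Lipschitz function $g$ of independent standard Gaussian variables has variance at most $L'^2$. It falls below its mean by $t$ or more with probability at most $e^{-t^2/2L'^2}$ \cite{BLM}. The uniform measure on $Q'$ is the image of the Gaussian measure under a map with Lipschitz constant $\rho/\sqrt{2\pi}$. Both bounds thus apply to $g=\|F\|$ with $L'=L\rho/\sqrt{2\pi}$. The variance bound, Eq.~(\ref{eq:bessel}), and the condition on $n$ give $\Ex\|F\|\ge\rho\epsilon\sqrt n/8$. The tail bound then shows that the set
\begin{equation}
\{h\in Q':\ \|F\|\le\rho\epsilon\sqrt n/16\}
\label{eq:low}
\end{equation}
fills at most a fraction $e^{-\gamma n}$ of $Q'$, where $\gamma=\epsilon^2/(100L^2)$.

Divide $Q'$ into cubes of side $\rho/M$, with $M=\lceil32L/\epsilon\rceil$. If $\delta\le\rho\epsilon/32$, every small cube that meets $E$ lies entirely in the set (\ref{eq:low}). These cubes therefore fill at most a fraction $e^{-\gamma n}$ of $Q'$.

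Start from a partition of $Q$ into cubes of side $\rho_0=2\sigma/\lceil6\sigma L/\epsilon\rceil$, and repeat this subdivision $J=\lceil\lambda/\gamma\rceil$ times. Since $\rho_0\ge\min\{2\sigma,\epsilon/(6L)\}$, every step is valid for
\begin{equation}
\delta=\frac{\epsilon}{32}\,M^{-J}\min\Big\{2\sigma,\frac{\epsilon}{6L}\Big\}.
\label{eq:delta}
\end{equation}
We obtain $\Prob(E)\le e^{-J\gamma n}\le e^{-\lambda n}$.
\epf

\begin{Theorem}{\rm (Generic completeness)}
Assume Postulates \ref{ps:local}--\ref{ps:normal}. For every $\epsilon>0$ there are $\delta\in(0,\epsilon]$ and $n_0$, depending only on $\epsilon,s,\sigma,z$ and the $\chi_k$, with the following property. For $n\ge n_0$, with probability at least $1-e^{-n}$ over the forces, all pairs $K,K'\in{\cal K}$ satisfy
\begin{equation}
d(K,K')\le\delta\quad\Longrightarrow\quad\Delta(K,K')\le\epsilon\ \ \text{and}\ \ |U_K-U_{K'}|\le2\epsilon n .
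\label{eq:main}
\end{equation}
\label{th:complete}
\end{Theorem}

\pf
Fix a pair. Put $D_b(h)=\av{y^b}_K-\av{y^b}_{K'}$ and $d_k^2=n^{-1}\sum_{b\in I_k}D_b^2$, so that $d_1=d$.

The test functions of at most $z$ variables form a compact set in the uniform norm. By the Weierstrass theorem, all of them can be approximated within $\epsilon/4$ by polynomials of some degree $p$ with uniformly bounded coefficients. Each tuple lies in at most $z$ clusters. The Cauchy--Schwarz inequality therefore gives
\begin{equation}
\Delta\le\epsilon/2+C_1\max_{k\le p}d_k,
\label{eq:weier}
\end{equation}
where $p$ and $C_1\ge1$ depend only on $\epsilon$ and $z$.

For $k<p$, let $F^{(k)}=(D_b)_{b\in I_k}$ and $H^{(k)}=(\partial_jD_b)_{(b,j)\in I_{k+1}}$. The response formula is
\begin{equation}
\partial_j\av{y^b}_K=\av{y^by_j}_K-\av{y^b}_K\av{y_j}_K .
\label{eq:response}
\end{equation}
Together with Eq.~(\ref{eq:normal}) and the Cauchy--Schwarz inequality, it shows that the vector $(\av{y^b}_K)_{b\in I_k}$ is $\sqrt{\chi_1\chi_k}$-Lipschitz in $h$. All moments are bounded by $1$, and each $b$ or $j$ occurs in at most $z^{k+1}$ pairs $(b,j)\in I_{k+1}$. Equation (\ref{eq:response}) thus has two further consequences. First, all $F^{(k)}$ and $H^{(k)}$ with $k<p$ share a Lipschitz constant $L$ independent of $n$. Second,
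\begin{equation}
d_{k+1}\le\|H^{(k)}\|/\sqrt n+z^{k+1}(d_k+d_1).
\label{eq:step}
\end{equation}

Choose thresholds downward, beginning with $\epsilon_p=\epsilon/(2C_1)$. Given $\epsilon_{k+1}$, let $\epsilon_k$ be the smaller of $\epsilon_{k+1}/(4z^{k+1})$ and the $\delta$ of Lemma \ref{lem:one} for the parameters $\epsilon_{k+1}/2$ and $\lambda=2s+2$. Outside a set of probability $pe^{-\lambda n}$, we have for every $k<p$
\[
d_k\le\epsilon_k\quad\Longrightarrow\quad\|H^{(k)}\|<\tfrac12\epsilon_{k+1}\sqrt n .
\]
Take $\delta=\epsilon_1$. If $d_1\le\delta$, Eq.~(\ref{eq:step}) gives $d_k\le\epsilon_k$ for all $k\le p$ by induction. Equations (\ref{eq:weier}) and (\ref{eq:UD}) then give the conclusion. Summed over all pairs, the exceptional probability is at most $pe^{-2n}$, which is below $e^{-n}$ for large $n$.
\epf

Because Eq.~(\ref{eq:main}) holds for all pairs at once, nothing is assumed about how a structure was selected. The history may even depend on the forces, as it does in Sec.~\ref{sec:ex3}.

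\subsection{Optimal error bound}

The induction above produces an extremely small $\delta$. To find the true relation between resolution and error, we must pass from the first moment to the $k$th in one step. We use subscripts for derivatives with respect to $h$.

\begin{Definition}{\rm (Summable response)}
A smooth function $G$ on $Q$ is $\chi$-summable at order $k$ if
\begin{equation}
\sum_{j_2,\dots,j_k}|G_{i\,j_2\cdots j_k}(h)|\le\chi\qquad\text{for all $i$ and all $h\in Q$}.
\end{equation}
We always take $\chi\ge1$.
\end{Definition}

\noindent
For $G=\ln Z_K$, this says that the connected $k$-point correlations are summable. It holds, for example, if they decay exponentially with distance. It need not hold uniformly in $n$ for elastic $r^{-3}$ tails, which Theorem \ref{th:complete} does allow.

\begin{Lemma}{\rm (Higher response)}
Let $k\ge2$, and let $G$ be $\chi$-summable at orders $k$ and $k+1$. There is $C_0\ge1$, depending only on $k$ and $z$, with the following property. If $0<\epsilon\le1$, $\lambda>0$, and
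\begin{equation}
\delta\le\Big(\frac{\sigma\epsilon}{2\chi}\Big)^{C_0}e^{-C_0\lambda\chi/\epsilon},
\label{eq:cond}
\end{equation}
then the set $E=\{h\in Q:\sum_i|G_i|\le\delta n,\ \sum_{b\in I_k}|G_b|\ge\epsilon n\}$ satisfies $\Prob(E)\le e^{-\lambda n}$.
\label{lem:two}
\end{Lemma}

The proof finds a parallelepiped with all its vertices in $E$ and takes a finite difference of $\nabla G$ over it. This strategy is standard for sublevel sets in fixed dimension \cite{CCW}, and the repeated intersection of translates is that of Szemer\'edi's cube lemma \cite{Szemeredi}. To avoid losses that grow with $n$, we first isolate weakly coupled tuples and then draw the edges from an error-correcting code.

\medskip
\pf
Below, $C$ and $c$ are positive constants depending only on $k$ and $z$. Set
\[
M=z^k,\quad q=16^k,\quad \kappa=\tfrac13(2q)^{1-k},\quad \Lambda=kM^{k-1}\chi,
\]
\[
\eta=\frac{\epsilon}{2M},\quad \rho=\min\Big\{\sigma,\frac{\kappa\eta}{k\chi}\Big\},\quad m=\Big\lceil\frac{\kappa\epsilon n}{8\Lambda}\Big\rceil .
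\]
Suppose that $\Prob(E)>e^{-\lambda n}$.

\paragraph{Isolated tuples.}
For tuples $a^1,\dots,a^{k-1},b\in I_k$, write $G[a^1,\dots,a^{k-1},b]$ for the derivative with indices $a^1_1,a^2_2,\dots,a^{k-1}_{k-1},b_k$. Thus $G[b,\dots,b]=G_b$. Call $B\subset I_k$ {\em isolated at $h$} if every $b\in B$ satisfies
\begin{equation}
|G_b|\ge\eta,\qquad
\sum_{\substack{a^1,\dots,a^{k-1}\in B\\ \text{not all equal to }b}}\big|G[a^1,\dots,a^{k-1},b]\big|\le\kappa|G_b| .
\label{eq:iso}
\end{equation}
Subsets of isolated sets are isolated. We claim that every $h\in E$ has an isolated set of size $m$.

Define
\[
W(b,a)=\sum_{l=1}^{k-1}\ \sum_{\substack{a^1,\dots,a^{k-1}\in I_k\\ a^l=a}}\big|G[a^1,\dots,a^{k-1},b]\big| .
\]
The sum in Eq.~(\ref{eq:iso}) is at most $\sum_{a\in B,\,a\ne b}W(b,a)$. Summability gives $\sum_bW(b,a)\le\Lambda$, since each value of a free index comes from at most $M$ tuples.

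Select the tuples with $|G_b|\ge\eta$ independently, with probabilities $\pi_b=\kappa|G_b|/(2\Lambda)\le1$, and put $\pi_b=0$ for the others. The others contribute at most $\epsilon n/2$ to $\sum_b|G_b|$, so $\sum_b\pi_b\ge\kappa\epsilon n/(4\Lambda)$. Discard a selected $b$ if the sum of $W(b,a)$ over the other selected tuples exceeds $\kappa|G_b|$. By Markov's inequality, the expected number discarded is at most
\[
\sum_{b:\,\pi_b>0}\frac{\pi_b}{\kappa|G_b|}\sum_a\pi_aW(b,a)\le\frac1{2\Lambda}\sum_a\pi_a\sum_bW(b,a)\le\frac12\sum_a\pi_a .
\]
The remaining tuples form an isolated set of expected size at least $\kappa\epsilon n/(8\Lambda)$. This proves the claim.

There are at most $(eMn/m)^m$ sets of size $m$. Hence, for one fixed $B$ of that size, the set $E_0=\{h\in E: B\text{ is isolated at }h\}$ satisfies
\begin{equation}
\Prob(E_0)\ge e^{-\lambda n}(eMn/m)^{-m}\ge2^{-(J-2)m},
\label{eq:E0}
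\end{equation}
with an integer $J$ such that $2\le J\le C[\lambda\chi/\epsilon+\ln(2\chi/\epsilon)]$.

For each slot $l<k$, the indices $b_l$ of the tuples $b\in B$ are distinct. Otherwise the sum in Eq.~(\ref{eq:iso}) would contain the term $|G_b|$. We may therefore embed $\mathbb R^B$ in $\mathbb R^n$ by $\iota_l(v)=\sum_{b\in B}v_b{\bf e}_{b_l}$, where the ${\bf e}_i$ are the coordinate vectors.

\paragraph{Displacements with comparable components.}
Consider words in $\{0,\dots,q-1\}^B$. At most $2^mq^{m-m/(2k)}=2^{-m}q^m$ words agree with a given word in more than $m/(2k)$ places. Greedy selection \cite{Gilbert} thus gives a code of at least $2^m$ words, any two of which agree in at most $m/(2k)$ places. Let
\[
{\cal D}_J=\Big\{\rho\sum_{r=1}^J(2q)^{-r}w^r:\ w^1,\dots,w^J\text{ in the code}\Big\}\subset[0,\rho]^B .
\]
Suppose that two sequences of words first differ at level $r$. In each component, the later levels change the difference $v$ of the two points by at most $\frac12\rho(2q)^{-r}$. With $t=\rho q(2q)^{-r}$, we therefore have
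\begin{equation}
\rho(2q)^{-J}\le t\le\rho,\qquad\max_b|v_b|\le t,\qquad |v_b|\ge\frac{t}{2q}\ \text{ for all but }\frac{m}{2k}\text{ tuples}.
\label{eq:flat}
\end{equation}
In particular the points are distinct, and $|{\cal D}_J|\ge2^{Jm}$.

\paragraph{The parallelepiped.}
Put $\alpha=\Prob(E_0)$ and $\nu=|{\cal D}_J|$, and measure volumes in units of the volume of $Q$. The translates of $E_0$ by the points of $\iota_1({\cal D}_J)$ lie in a box of volume at most $2^m$. Let $\alpha'$ be the largest overlap of two different translates. The Cauchy--Schwarz inequality for the sum of their indicator functions gives
\[
\nu^2\alpha^2\le2^m(\nu\alpha+\nu^2\alpha').
\]
Since $\nu\alpha\ge4^m$, it follows that $\alpha'\ge2^{-m-1}\alpha^2\ge2^{-(2J-2)m}$.

Thus there is $u^1=\iota_1(v^1)$, with $v^1$ satisfying Eq.~(\ref{eq:flat}), such that $E_1=E_0\cap(E_0-u^1)$ obeys the last bound of Eq.~(\ref{eq:E0}) with $2J$ in place of $J$. Repeat the argument with $\iota_2,\dots,\iota_{k-1}$, doubling $J$ each time. The final set is nonempty. We obtain a point $h$ and vectors $u^l=\iota_l(v^l)$ such that
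\[
h+\sum_{l<k}\tau_lu^l\in E_0\qquad\text{for all }\tau\in\{0,1\}^{k-1}.
\]
The product of the corresponding scales satisfies $\Pi=t_1\cdots t_{k-1}\ge\rho^{k-1}(2q)^{-2^{k-1}J}$.

\paragraph{The finite difference.}
Let $Y_i$ be the iterated finite difference of $G_i$ along $u^1,\dots,u^{k-1}$ at $h$. All vertices lie in $E$, so $\sum_i|Y_i|\le2^{k-1}\delta n$. Since $Q$ is convex, we also have
\[
Y_i=\int_{[0,1]^{k-1}}\sum_{j_1,\dots,j_{k-1}}G_{j_1\cdots j_{k-1}i}\Big(h+\sum_l\tau_lu^l\Big)\,u^1_{j_1}\cdots u^{k-1}_{j_{k-1}}\,d\tau .
\]
By summability at order $k+1$, replacing the argument by $h$ changes $Y_i$ by at most $k\rho\chi\Pi\le\kappa\eta\Pi$.

At least $m/2$ tuples $b\in B$ satisfy $|v^l_b|\ge t_l/(2q)$ for every $l$. For such a tuple take $i=b_k$. The term $G_b\,v^1_b\cdots v^{k-1}_b$ has magnitude at least $3\kappa|G_b|\Pi$. By Eq.~(\ref{eq:iso}), the other terms total at most $\kappa|G_b|\Pi$. Hence $|Y_{b_k}|\ge\kappa\eta\Pi$. Each index is the last entry of at most $M$ tuples, so
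\[
\tfrac12m\kappa\eta\Pi\le2^{k-1}M\delta n .
\]
Inserting $m/n\ge c\epsilon/\chi$ and $\rho\ge c\sigma\epsilon/\chi$ gives $\delta\ge(\sigma\epsilon/\chi)^{k+1}e^{-CJ}$. In view of the bound on $J$, this contradicts Eq.~(\ref{eq:cond}) when $C_0$ is large enough.
\epf

\begin{Theorem}{\rm (Resolution and energy)}
Assume Postulates \ref{ps:local} and \ref{ps:eq}, with $s>0$. Let the $\phi_i$ be polynomials of degree at most $p$, where $p\ge2$. Let every $\ln Z_K$ be $\chi$-summable at orders $2,\dots,p+1$. For each $\delta\in(0,1/2]$, with probability at least $1-pe^{-sn}$, all pairs with $d(K,K')\le\delta$ satisfy
\begin{equation}
\frac{|U_K-U_{K'}|}{n}\le C\chi\left[\frac{s}{\ln(1/\delta)}+\frac{\delta^{c}}{\sigma}\right],
\label{eq:rate}
\end{equation}
where $C,c>0$ depend only on $p$ and $z$. The order $s/\ln(1/\delta)$ cannot be improved.
\label{th:rate}
\end{Theorem}

\pf
For a fixed pair, $G=\ln Z_K-\ln Z_{K'}$ is $2\chi$-summable at the same orders. The condition $d\le\delta$ implies $\sum_i|G_i|\le\delta n$. Let $C_0$ be the largest constant of Lemma \ref{lem:two} for $2\le k\le p$, and put
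\[
\lambda=3s,\qquad\epsilon=\max\Big\{\frac{4C_0\lambda\chi}{\ln(1/\delta)},\ \frac{4\chi}{\sigma}\,\delta^{1/(2C_0)}\Big\}\ge\delta .
\]
If $\epsilon>1$, the claim follows from $|U_K-U_{K'}|\le4n$. Otherwise Eq.~(\ref{eq:cond}) holds with $2\chi$ in place of $\chi$, since each of its two factors is at least $\sqrt\delta$. Outside a set of probability $pe^{2sn}e^{-3sn}$, every pair with $d\le\delta$ then has $\sum_{b\in I_k}|G_b|\le\epsilon n$ for all $k\le p$.

The $G_b$ are differences of cumulants. A moment $\av{y^b}$ is a fixed polynomial in the cumulants of the subtuples of $b$, and these are bounded because $|y_i|\le1$. Each subtuple belongs to a bounded number of tuples of length at most $p$. Hence the moment differences satisfy $\sum_{k\le p}\sum_{b\in I_k}|D_b|\le C\epsilon n$. The coefficients of the $\phi_i$ are bounded in terms of $p$ and $z$, so Eq.~(\ref{eq:rate}) follows.

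The model of Sec.~\ref{sec:ex3} satisfies the hypotheses with $p=z=2$ and $\chi=1$. Equation (\ref{eq:lower}) therefore proves optimality.
\epf

If the number of structures is subexponential, $s$ may be taken arbitrarily small as $n\to\infty$, and the error is at most a power of the resolution. The logarithm thus arises only when the configurational entropy is extensive, as it is in a glass.

\subsection{Energy and entropy as state functions}

Equation (\ref{eq:claim}) should hold for one set of forces over a range of temperatures.

\begin{Corollary}{\rm (Internal energy)}
Suppose that the Postulates hold with the same family ${\cal K}$ and the same $\chi_k$ for all $\beta$ in a compact subinterval of $(0,1/f_0]$. For each $\epsilon>0$ there is $\delta>0$, independent of $n$, such that for large $n$ the following holds with probability at least $1-e^{-n/2}$ over $f$. Equation (\ref{eq:main}) is valid at all these temperatures, and there is a function $u$ with
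\begin{equation}
\big|U_K(T)/n-u(T,\bar y_K)\big|\le2\epsilon\quad\text{for all $K$ and $T$},\qquad
|u(T,x)-u(T,x')|\le\frac4\delta\,\frac{\|x-x'\|}{\sqrt n}.
\label{eq:statefn}
\end{equation}
\label{co:U}
\end{Corollary}

\pf
By Eq.~(\ref{eq:delta}), the constants of Theorem \ref{th:complete} can be chosen uniformly on the interval. Apply the theorem with $\epsilon/2$ on a grid of $\beta$ with spacing $n^{-2}$. The total exceptional probability is $O(n^2e^{-n})$. For a test function, $|\partial_\beta\av{\phi}_K|=|{\rm Cov}_K(\phi,\Phi-f\cdot y)|\le2n$. Hence $d$ and $\Delta$ change by at most $4/n$ between grid points. After halving $\delta$, Eq.~(\ref{eq:main}) holds on the whole interval.

Now use McShane's formula \cite{McShane},
\[
u(T,x)=\min_{K'}\Big[\frac{U_{K'}}{n}+\frac4\delta\,\frac{\|x-\bar y_{K'}\|}{\sqrt n}\Big].
\]
This function has the stated Lipschitz constant. At $x=\bar y_K$, the term $K'=K$ equals $U_K/n$. Terms with $d\le\delta$ are at least $U_K/n-2\epsilon$. Terms with $d>\delta$ are at least $U_{K'}/n+4\ge U_K/n$.
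\epf

Equation (\ref{eq:statefn}) is the precise form of Eq.~(\ref{eq:claim}). Entropy is not the average of a local observable and needs a separate argument.

\begin{Corollary}{\rm (Entropy)}
In the cell model, under the conclusion of Theorem \ref{th:complete}, $d(K,K')\le\delta$ implies that $K$ and $K'$ assign different cells to at most $C\epsilon n$ atoms, and that $|S_K-S_{K'}|\le C\epsilon nk_{\rm B}$. The constant $C$ depends only on $\beta$, $z$, and the cells.
\end{Corollary}

\pf
Let $r\in(0,1]$ be a lower bound on the distance between different cells. Suppose that the assignments differ for $N'$ atoms. For such an atom, let ${\cal C}$ be its cell in $K$. The test function $\max\{0,r-{\rm dist}({\bf u}_j,{\cal C})\}$ has average $r$ in $K$ and $0$ in $K'$. Hence
\begin{equation}
rN'\le n\Delta(K,K').
\label{eq:ham}
\end{equation}
Moving one atom changes $-\beta\Phi+h\cdot y$ by at most $6(z\beta+1)$, and the ratios of cell volumes are bounded. Changing the cells one at a time therefore gives $|\ln Z_K-\ln Z_{K'}|\le CN'$. Finally, $S_K/k_{\rm B}=\ln Z_K+\beta U_K$, up to a term independent of $K$.
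\epf

\subsection{Number of state variables}

Reference \cite{Shirai24} counts $3N$ state variables, whereas the fictive temperature is a single one. The minimal number is extensive, but its coefficient can be made as small as we like at the price of a finer resolution.

\begin{Corollary}{\rm (Number of variables)}
(i) Assume Postulates \ref{ps:local}--\ref{ps:normal}, and fix $\theta,\epsilon>0$. Let $m=\lceil\theta n\rceil$ and $\zeta_K=\Gamma\bar y_K/\sqrt n$, where the $m\times n$ matrix $\Gamma$ has standard Gaussian entries, independent of each other and of $h$. There are $R,\delta'>0$, independent of $n$, such that for large $n$, with probability at least $1-3e^{-n}$, all structures satisfy
\begin{equation}
\|\zeta_K\|\le R\sqrt m,\qquad\|\zeta_K-\zeta_{K'}\|\le\delta'\sqrt m\ \Longrightarrow\ \Delta(K,K')\le\epsilon .
\label{eq:few}
\end{equation}
(ii) Consider a cell model with at least two cells, in which ${\cal K}$ contains all assignments. If any $m$ variables, linear or not, satisfy Eq.~(\ref{eq:few}) with $\epsilon<r/12$, then $m\ge N/[8\ln(1+2R/\delta')]$.
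\end{Corollary}

\pf
(i) We use a random projection in the manner of Johnson and Lindenstrauss \cite{JL}. For a fixed vector $v\ne0$, the ratio $\|\Gamma v\|^2/\|v\|^2$ is chi-squared with $m$ degrees of freedom. The probability that it is below $xm$ (for $x<1$), or above $xm$ (for $x>1$), is at most $(xe^{1-x})^{m/2}$. Choose $t<1<R$ so that $(xe^{1-x})^{\theta/2}\le e^{-2s-1}$ at $x=t^2$ and $x=R^2$. Outside a set of probability $2e^{-n}$, all structures then satisfy $\|\zeta_K\|\le R\sqrt m$ and $\|\zeta_K-\zeta_{K'}\|\ge t\sqrt m\,d(K,K')$. Theorem \ref{th:complete} gives the claim with $\delta'=t\delta$.

(ii) Use two of the cells. By Hoeffding's inequality, at most a fraction $e^{-N/8}$ of the $2^N$ assignments differ from a given one in fewer than $N/4$ atoms. Greedy selection gives at least $e^{N/8}$ structures that differ pairwise in at least $N/4$ atoms. By Eq.~(\ref{eq:ham}), any two of them have $\Delta\ge r/12$. Their variables are thus more than $\delta'\sqrt m$ apart in a ball of radius $R\sqrt m$. Comparing volumes gives $e^{N/8}\le(1+2R/\delta')^m$.
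\epf

\section{Conclusion}

The completeness of the time-averaged positions does not follow from the laws of thermodynamics, and it fails for some solids. It is nevertheless a generic property. Under arbitrarily weak random static forces, the positions determine the local state and the energy density of every structure with normal fluctuations, at a resolution that does not depend on the size of the sample. In the cell model they determine the entropy density too. For polynomial interactions with summable correlations, the energy that can remain hidden at a small resolution $\delta$ is of order $s/\ln(1/\delta)$ per atom, and this order is attained.

The results concern classical atoms, and equilibration within a structure is assumed, as in Ref.~\cite{Shirai24}. They make no claim about a particular material at exactly zero force, and Sec.~\ref{sec:ex1} shows that no general claim of that kind is possible. The constants have not been optimized and should not be read as experimental tolerances.

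\end{document}
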